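# Exact Wasserstein asymptotics for the spectrum of unitary Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_t$ be the empirical spectral measure of Brownian motion on $\mathbb U(N)$, and let $\nu_t$ be Biane's limiting measure. We prove that
$$N\,W_1(\mu_t,\nu_t)=\pi^{-3/2}\,|\operatorname{supp}\nu_t|\,\sqrt{\log N}+O(\min(\sqrt t,1)),$$
with a sub-Gaussian error, uniformly in $N\ge2$ and $t>0$. We also prove pathwise and almost sure versions. The main tool is a local law with no logarithmic or polynomial loss, valid for every initial condition.

## 1. Introduction

Let $N\ge2$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. Unitary Brownian motion solves
$$dU_t=iU_t\,dH_t-\tfrac12U_t\,dt,$$
where $H$ is Hermitian Brownian motion with $d\langle H_{ab},H_{cd}\rangle=N^{-1}\delta_{ad}\delta_{bc}\,dt$. Unless stated otherwise, $U_0=I$. We identify the circle with $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mu_t$ be the empirical measure of the eigenangles, and let $\bar\mu_t=\mathbb E\mu_t$.

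Biane [2, 3] proved that $\mu_t$ converges to a symmetric measure $\nu_t$. Its support is $[-\Theta_t,\Theta_t]$, where
$$\Theta_t=\tfrac12\sqrt{t(4-t)}+\arccos(1-t/2)\quad(t\le4),\qquad \Theta_t=\pi\quad(t\ge4).$$
Its density is continuous, and positive on $(-\Theta_t,\Theta_t)$. Note that $\Theta_t\asymp\min(\sqrt t,1)$.

The Wasserstein distance can be defined with the chordal metric, as in [12], or with arc length. The two versions satisfy $W_1^{\rm ch}\le W_1^{\rm arc}\le\frac\pi2W_1^{\rm ch}$. Our results hold for both, and $W_1$ denotes either one.

### Previous results

Meckes and Melcher [12] proved the almost sure bound $W_1(\mu_t,\bar\mu_t)\le C(t/N^2)^{1/3}$ for large $N$, and the bound $CN^{-2/3}$ when $t\ge8\log^2N$. Using moment estimates from [7], they bounded $W_1(\bar\mu_t,\nu_t)$ and $\sup_{s\le t}W_1(\mu_s,\nu_s)$ by $Ct^{2/5}N^{-2/5}\log N$.

The strongest later comparison with $\nu_t$ that I know of is due to Adhikari and Landon [1]. With overwhelming probability, for $N^{-C}\le t\le T$, every arc $I$ satisfies $N|\mu_t(I)-\nu_t(I)|\le N^\varepsilon$. This gives $W_1(\mu_t,\nu_t)=O(N^{-1+\varepsilon})$ for bounded times.

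Forrester, Kieburg, Li and Zhang [9] found an exact formula which implies $\operatorname{Var}(\operatorname{Tr}U_t^j)\le\min(j,N)$. By Parseval's identity, this yields $\mathbb EW_1(\mu_t,\bar\mu_t)\le C\sqrt{\log N}/N$. That argument gives no lower bound, no exact constant and no comparison with $\nu_t$.

For Haar unitaries, the upper bound $C\sqrt{\log N}/N$ is due to E. and M. Meckes [10], and Borda [5] gave exact asymptotics for $W_2$.

### New results

Throughout, $c$ and $C$ denote positive absolute constants. Set
$$\kappa_t=2\Theta_t/\pi^{3/2}.$$

**Theorem 1.** For all $N\ge2$, $t>0$ and $u>0$,
$$\mathbb P\Big(\big|N\,W_1(\mu_t,\nu_t)-\kappa_t\sqrt{\log N}\big|>u\,\Theta_t\Big)\le Ce^{-cu^2}.$$
Moreover, $W_1(\bar\mu_t,\nu_t)\le C\Theta_t/N$. Hence the same tail bound holds with $\bar\mu_t$ in place of $\nu_t$.

**Theorem 2.** The following statements hold, and they also hold with $\bar\mu_t$ in place of $\nu_t$.

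(a) For fixed $T$, with probability tending to one,
$$\sup_{0\le t\le T}\big|N\,W_1(\mu_t,\nu_t)-\kappa_t\sqrt{\log N}\big|\le C\log\log N.$$

(b) Fix $\alpha>0$. Under any coupling of the different $N$, almost surely, for all large $N$ and all $0\le t\le N^\alpha$,
$$\kappa_t\sqrt{\log N}-C\sqrt{\log\log N}\ \le\ N\,W_1(\mu_t,\nu_t)\ \le\ C_\alpha\Theta_t\sqrt{\log N}+1.$$

Combining (b) with a subsequence extracted from (a), we get that almost surely, for all $t>0$ simultaneously,
$$\liminf_{N\to\infty}\frac{N\,W_1(\mu_t,\nu_t)}{\sqrt{\log N}}=\kappa_t,\qquad \limsup_{N\to\infty}\frac{N\,W_1(\mu_t,\nu_t)}{\sqrt{\log N}}\le C\Theta_t.$$
So the almost sure rate is exactly $\sqrt{\log N}/N$. We do not determine the value of the limsup, and we do not claim that the bound on $W_1(\bar\mu_t,\nu_t)$ is sharp.

Both theorems rest on estimates for arbitrary initial data. For a probability measure $\mu$ on $\mathbb T$ and $z$ in the upper half-plane $\mathbb H$, put
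$$k(z)=\frac i2\,\frac{1+e^{iz}}{1-e^{iz}},\qquad m_\mu(z)=\int k(z-\theta)\,d\mu(\theta),$$
$$\Phi_\mu(z)=\frac{iz}2-\int\log(1-e^{i(z-\theta)})\,d\mu(\theta),\qquad F_\mu(x)=\frac1\pi\lim_{\eta\downarrow0}\operatorname{Im}\Phi_\mu(x+i\eta).$$
Then $\Phi_\mu'=m_\mu$. The function $F_\mu$ is a distribution function of the periodic lift $\mu^\sharp$ of $\mu$ to $\mathbb R$, with midpoint values at atoms. The function $F_\mu(x)-x/2\pi$ is periodic, has mean zero, and is bounded by $1/2$.

We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. Up to constants, $\|X\|_{\psi_2}\le a$ means that $\mathbb P(|X|>ua)\le Ce^{-cu^2}$ for all $u>0$. Let $Z$ be standard normal, and let
$$\sigma^2=\frac{\log N}{2\pi^2}.$$

**Theorem 3.** Let $U_0$ be any deterministic unitary matrix. Let $\tilde\mu_t=\mathcal T_t\mu_0$ be the free evolution of its spectral measure, defined in Section 2, and put $h_t=N(F_{\mu_t}-F_{\tilde\mu_t})$. For all $t>0$, $z\in\mathbb H$ and $x\in\mathbb R$:

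(a) $\|m_{\mu_t}(z)-m_{\tilde\mu_t}(z)\|_{\psi_2}\le C/(N\operatorname{Im}z)$.

(b) $|\mathbb Eh_t(x)|\le C$ and $\|h_t(x)\|_{\psi_2}\le C\sqrt{\log N}$. Also, for $u>0$,
$$\mathbb P(\|h_t\|_\infty>u+1)\le CNe^{-cu^2/\log N}.$$

(c) Suppose that $t\le8$ and that $\rho(x)=\lim_{\eta\downarrow0}\operatorname{Im}m_{\tilde\mu_t}(x+i\eta)$ exists and is positive. Put $r=t\rho(x)^2$. For every 1-Lipschitz $\varphi:\mathbb R\to\mathbb R$,
$$|\mathbb E\varphi(h_t(x))-\mathbb E\varphi(\sigma Z)|\le C\sqrt{1+|\log r|}.$$

At each time, (a) removes the factor $N^\varepsilon$ from the local law of [1], and (b) reduces the counting error from $N^\varepsilon$ to $O(\log N)$. For Haar unitaries, $\log N$ is the true order [11].

### Method

We run the matrix process up to time $s$, apply the free evolution for the remaining time $t-s$, and use Itô's formula in $s$. The resulting equation has a denominator that can be small at edges and cusps. The key observation, Lemma 4(ii), is that the noise is then correspondingly small. This is why no regularity assumption is needed.

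The argument combines the method of characteristics [1, 13] with interpolation between a matrix model and its free limit, an idea used in [8]. Loss-free local laws for equilibrium $\beta$-ensembles, and their use in proving Gaussian fluctuations, appear in [6].

## 2. Deterministic estimates

Write $z=x+i\eta$. Since $m_\mu(z)=\mathrm{p.v.}\int(\theta-z)^{-1}d\mu^\sharp(\theta)$, the function $\eta\mapsto\eta\operatorname{Im}m_\mu(x+i\eta)$ is increasing. Also, for $j\ge1$,
$$\tfrac12\tanh\tfrac\eta2\le\operatorname{Im}m_\mu\le|m_\mu|\le\tfrac12+\tfrac1\eta,\qquad |m_\mu^{(j)}|\le j!\,\eta^{-j}\operatorname{Im}m_\mu. \tag{1}$$

We use the Pleijel-type inequality
$$\big|\operatorname{Im}\Phi_\mu(z)-\pi F_\mu(x)-\eta\operatorname{Re}m_\mu(z)\big|\le\pi\eta\operatorname{Im}m_\mu(z). \tag{2}$$
To prove it, note that $\operatorname{Im}\Phi_\mu(z)-\pi F_\mu(x)=\int_0^\eta\operatorname{Re}m_\mu(x+i\eta')\,d\eta'$. A unit mass at $\theta\ne x$ therefore contributes $\phi-\sin\phi\cos\phi$ in absolute value, where $\phi=\arctan(\eta/|\theta-x|)$. This is at most $\pi\sin^2\phi=\pi\eta^2/|\theta-z|^2$. A mass at $x$ contributes zero.

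If $v=\operatorname{Im}w$ and $P=\operatorname{Im}k(w)$, direct computation gives
$$|k'(w)|=\frac P{\sinh v},\qquad 2P^2=P\coth v-\operatorname{Re}k'(w),\qquad \Big|k(w)-\frac i2\Big|^2=\frac{2P}{e^{2v}-1}. \tag{3}$$
Since $k'(w)=1/(4\sin^2(w/2))$, we also have $|k'(w)|^2\le7|w|^{-4}$ when $|\operatorname{Re}w|\le\pi$.

### The free evolution

For $\tau\ge0$ and $z\in\mathbb H$, the equation
$$\omega=z+\tau m_\mu(\omega) \tag{4}$$
has a unique solution $\omega\in\mathbb H$. Indeed, its right side maps $\{\operatorname{Im}\omega>\eta/2\}$ holomorphically into a compact subset of that half-plane, and every solution has $\operatorname{Im}\omega\ge\eta$.

The function $m_\mu(\omega(z))$ is holomorphic and periodic, has positive imaginary part, and tends to $i/2$ at $i\infty$. By Herglotz's theorem it equals $m_{\mathcal T_\tau\mu}(z)$ for a probability measure $\mathcal T_\tau\mu$. Uniqueness in (4) gives $\mathcal T_\tau\mathcal T_s=\mathcal T_{\tau+s}$. For $\mu=\delta_0$, equation (4) is Biane's description of $\nu_\tau$ [3], so $\mathcal T_\tau\delta_0=\nu_\tau$.

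Comparing derivatives in $z$ and behaviour at $i\infty$ gives
$$\Phi_{\mathcal T_\tau\mu}(z)=\Phi_\mu(\omega)-\frac\tau2\Big(m_\mu(\omega)^2-\frac14\Big)=\Phi_\mu(\omega)-\frac{(\omega-z)^2}{2\tau}+\frac\tau8. \tag{5}$$

Call a real $x$ a *bulk point* for $(\mu,\tau)$ if (4) with $z=x$ has a solution in $\mathbb H$. For $z\in\mathbb H$, or for a bulk point, set
$$\rho=\operatorname{Im}m_\mu(\omega),\qquad v=\operatorname{Im}\omega=\eta+\tau\rho,$$
$$D=1-\tau m_\mu'(\omega),\qquad Q=\int|k'(\omega-\theta)|^2d\mu(\theta).$$

**Lemma 4.** For $\tau>0$ we have $\operatorname{Re}D>0$, and:

(i) $\rho\le\frac12+\tau^{-1/2}$ and $|m_\mu'(\omega)|\le\rho/v\le1/\tau$.

(ii) $\dfrac{\tau Q}{|D|}\le\dfrac4{v^2}$. If $\eta>0$, then $\dfrac Q{|D|^2}\le\dfrac{7\rho}{\eta v^2}$.

(iii) If $\tau\le8$ and $\eta\le2$, then $\operatorname{Re}D\ge c\tau\rho^2$.

(iv) If $\tau\ge8$, then $2/5\le\rho\le1$.

*Proof.* Part (i) follows from (1) and $v\ge\tau\rho$.

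Let $J=\int|\theta-\omega|^{-4}d\mu^\sharp(\theta)$. Then $Q\le7J$ and $0<v^3J/\rho\le1$. The identity $\operatorname{Re}(\theta-\omega)^{-2}=|\theta-\omega|^{-2}-2v^2|\theta-\omega|^{-4}$ gives
$$\operatorname{Re}D=\frac\eta v+2\tau v^2J=\frac{\eta+2\tau\rho\,(v^3J/\rho)}{\eta+\tau\rho}.$$
Thus $\operatorname{Re}D$ is at least each of $2\tau v^2J$, $\eta/v$ and $v^3J/\rho$. The first of these bounds, and the product of the other two, give (ii).

By (3) and Jensen's inequality, $Q\ge\rho^2/\sinh^2v$. Under the hypotheses of (iii) we have $v\le9$, so $\operatorname{Re}D\ge\frac27\tau v^2Q\ge c\tau\rho^2$.

In (iv), we have $v\ge\tau\rho\ge4\tanh(v/2)$, which forces $v>3$. Now apply (1). ∎

Since $D\ne0$, the function $\omega(z)$ extends holomorphically across each bulk point, and (5) holds there. Conversely, suppose $\liminf_{\eta\downarrow0}\rho(x+i\eta)>0$. Then $\omega(x+i\eta)$ stays in a compact subset of $\mathbb H$ as $\eta\downarrow0$, so $x$ is a bulk point. In particular, every point is a bulk point when $\tau\ge8$.

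**Lemma 5.** Let $\mu=\delta_0$ and $\tau=t\le8$. Every $x$ with $|x|<\Theta_t$ is a bulk point, and $t\rho(x)\ge c(\Theta_t-|x|)$.

*Proof.* The first claim follows from the positivity of Biane's density. Take $x\ge0$ and write $\omega=\xi+iv$, where $v=t\rho(x)\le7$. Equation (4) reads
$$x=\xi+\frac v{\sinh v}\sin\xi,\qquad \cos\xi=\cosh v-\frac{t\sinh v}{2v}=1-\frac t2+O(v^2).$$
The first equation forces $\xi\in[0,\pi]$. Put $\xi_t=\arccos\max(1-t/2,-1)$. Since $\arccos$ is $\frac12$-Hölder, $|\xi-\xi_t|\le Cv$. As $\Theta_t=\xi_t+\sin\xi_t$, we get $|x-\Theta_t|\le Cv$. ∎

## 3. The interpolating process

In this section and the next, $U_0$ is arbitrary. Let $K_s(w)$ be the function of $U_s$ with eigenvalues $k(w-\theta_j(s))$. For $p_j=\operatorname{tr}U_s^{-j}$, Itô's formula gives
$$dp_j=-ij\operatorname{tr}(U_s^{-j}dH_s)-\frac j2\Big(p_j+\sum_{l=1}^{j-1}p_lp_{j-l}\Big)ds.$$
Since $\Phi_{\mu_s}(w)=iw/2+\sum_{j\ge1}p_je^{ijw}/j$, it follows that for fixed $w\in\mathbb H$,
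$$d\Phi_{\mu_s}(w)=\tfrac12\big(m_{\mu_s}(w)^2+\tfrac14\big)ds-\operatorname{tr}\big[(K_s(w)-\tfrac i2)\,dH_s\big]. \tag{6}$$

Fix $t>0$ and $z=x+i\eta\in\mathbb H$. For $0\le s\le t$ put $\tau=t-s$, and define $\omega_s,\rho_s,v_s,D_s,Q_s$ from the pair $(\mu_s,\tau)$. Set
$$G_s=\Phi_{\mathcal T_\tau\mu_s}(z),\qquad Y_s=m_{\mathcal T_\tau\mu_s}(z)=\partial_zG_s.$$
These are the transforms of $\tilde\mu_t$ at $s=0$, and of $\mu_t$ at $s=t$. Abbreviate $K=K_s(\omega_s)$ and $K'=K_s'(\omega_s)$.

**Lemma 6.** With $B_s=\tau\operatorname{tr}(K'^2)/(2D_s)$,
$$dG_s=-\operatorname{tr}[(K-\tfrac i2)\,dH_s]+N^{-2}B_s\,ds,$$
$$dY_s=-D_s^{-1}\operatorname{tr}[K'\,dH_s]+N^{-2}\partial_zB_s\,ds.$$
Moreover,
$$|B_s|\le\frac2{v_s^2},\qquad|\partial_zB_s|\le\frac{36}{\eta v_s^2},\qquad \frac{d\langle Y,\overline Y\rangle_s}{ds}\le\frac{7\rho_s}{N^2\eta v_s^2}. \tag{7}$$

*Proof.* By the implicit function theorem, $\omega_s$, $G_s$ and $Y_s$ are smooth functions of $(s,U_s,z)$, holomorphic in $z$. So Itô's formula applies and commutes with $\partial_z$.

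Brackets below are complex bilinear. Put $dR=-\operatorname{tr}[K'dH]$, so that $d\langle R\rangle=N^{-2}\operatorname{tr}(K'^2)\,ds$. We have $Y=m_{\mu_s}(\omega)$ and $d\omega=-Y\,ds+\tau\,dY$. Hence the martingale part of $dY$ is $dR/D$.

By (6),
$$d[\Phi_{\mu_s}(\omega_s)]=\tfrac12(Y^2+\tfrac14)ds-\operatorname{tr}[(K-\tfrac i2)dH]+Y\,d\omega+\tfrac{\tau^2}2m_{\mu_s}'(\omega)\,d\langle Y\rangle+\tau\,d\langle R,Y\rangle.$$
Also,
$$d\big[-\tfrac\tau2(Y^2-\tfrac14)\big]=\tfrac12(Y^2-\tfrac14)ds-\tau Y\,dY-\tfrac\tau2\,d\langle Y\rangle.$$
By (5), the sum of these is $dG$. The terms in $Y^2ds$ and $Y\,dY$ cancel. The brackets add up to
$$-\frac{\tau D}2\,d\langle Y\rangle+\tau\,d\langle R,Y\rangle=\frac\tau{2D}\,d\langle R\rangle.$$
This proves the formula for $dG$. Differentiating in $z$ gives the formula for $dY$.

The first and third bounds in (7) follow from Lemma 4(ii). The second follows from Cauchy's estimate on the disc of radius $\eta/2$ about $z$. On that disc, Harnack's inequality gives $\operatorname{Im}\omega_s(\cdot)\ge v_s/3$. ∎

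Let $M$ be the martingale part of $N\operatorname{Im}G$, with $M_0=0$. Its bracket has derivative $q_s=\operatorname{tr}(\operatorname{Im}K-\frac12)^2$. By (3),
$$q_s=\tfrac12\rho_s\coth v_s-\tfrac12\operatorname{Re}m_{\mu_s}'(\omega_s)-\rho_s+\tfrac14,\qquad q_s\le\frac{2\rho_s}{e^{2v_s}-1}. \tag{8}$$
Since $v_s\ge\eta$, the process $q_s$ is bounded, and $M$ is a true martingale.

## 4. Proof of Theorem 3

Define the deterministic quantities
$$n=N\eta\rho_0,\qquad w_s=z+\tau Y_0,\qquad y_s=\operatorname{Im}w_s=\eta+\tau\rho_0,\qquad \ell_s=n^2y_s/\eta.$$
For fixed $x$, (1) and Lemma 4(i) show that $n$ increases continuously from $0$ to $\infty$ with $\eta$. Put
$$\varepsilon_s=\frac{|Y_s-Y_0|}{\rho_0},\qquad \Xi=N\eta\sup_{s\le t}|Y_s-Y_0|,\qquad \zeta=t\wedge\inf\{s:\varepsilon_s\ge\tfrac12\}.$$

### Step 1: the local law

Before $\zeta$ we have $\rho_s\le3\rho_0/2$ and $v_s\ge y_s/2$. Also $\int_0^s\rho_0y_{s'}^{-2}ds'\le1/y_s$. So by (7), on $[0,s\wedge\zeta]$, both the quadratic variation of $Y/\rho_0$ and the total variation of its drift are at most $C/\ell_s$. The exponential martingale inequality gives
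$$\mathbb P\Big(\sup_{s'\le s}\varepsilon_{s'}\ge\delta\Big)\le Ce^{-c\delta^2\ell_s},\qquad0<\delta\le\tfrac12. \tag{9}$$
Indeed, if $\delta^2\ell_s$ exceeds a large constant, the drift is at most $\delta/2$; otherwise (9) is trivial.

Taking $s=t$ gives $\mathbb P(\Xi\ge u)\le Ce^{-cu^2}$ for $u\le n/2$.

If $u>n/2$, choose $z_1=x+i\eta_1$ with $\eta_1>\eta$ and $n(z_1)=2u$. Outside an event of probability $Ce^{-cu^2}$ we have $\Xi(z_1)<u$. Then $N\eta_1\operatorname{Im}Y_s(z_1)\le3u$ for all $s$. By (1) and the monotonicity of $\eta\operatorname{Im}Y_s$,
$$|Y_s(z)-Y_s(z_1)|\le\int_\eta^{\eta_1}\frac{3u}{N\eta'^2}\,d\eta'\le\frac{3u}{N\eta}.$$
Thus $\Xi(z)\le7u$. We conclude that
$$\|\Xi\|_{\psi_2}\le C\quad\text{for every }z\in\mathbb H, \tag{10}$$
which proves (a).

### Step 2: tails of the counting function

By (2) and Lemma 6,
$$|\pi h_t(x)-M_t|\le C(n+\Xi)+\frac2N\int_0^t\frac{ds}{v_s^2}. \tag{11}$$
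Up to the stopping time, using (8), we have
$$\frac2N\int_0^\zeta\frac{ds}{v_s^2}\le\frac8n,\qquad \langle M\rangle_\zeta\le3\log\frac{1-e^{-y_0}}{1-e^{-\eta}}\le3\log\min\Big(\frac{y_0}\eta,\,1+\frac1\eta\Big). \tag{12}$$
If $n\ge1$, the minimum is at most $1+N\min(t\rho_0^2,\rho_0)$. By Lemma 4(i), this is at most $1+3N$.

Given $u\ge1$, choose $\eta$ so that $n=2u$. Outside an event of probability $Ce^{-cu^2}$, we have $\Xi<u$ and hence $\zeta=t$. Then $|\pi h_t(x)-M_\zeta|\le Cu$. Since $\langle M\rangle_\zeta\le C\log N$, it follows that $\|h_t(x)\|_{\psi_2}\le C\sqrt{\log N}$.

By Lemma 4(i), $\tilde\mu_t$ has a bounded density. Choose $N$ points $x_j$ that cut $\mathbb T$ into arcs of $\tilde\mu_t$-mass $1/N$. Monotonicity of distribution functions gives $\|h_t\|_\infty\le1+\max_j|h_t(x_j)|$. A union bound proves the last claim of (b).

For later use, note that (9) and (12) also give, for every $z$,
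$$\mathbb P\big(N|\operatorname{Im}(G_t-G_0)|>u+8/n\big)\le Ce^{-cn^2}+2\exp\Big(-\frac{u^2}{6\log(1+1/\eta)}\Big). \tag{13}$$

### Step 3: the mean

From now on choose $\eta$ so that $n=1$. Then $\eta\le2$ by (1), $\ell_s=y_s/\eta=N\rho_0y_s$, and $\varepsilon_s\le\Xi$. Let $\mathcal B_s=\{\varepsilon_s\ge1/4\}$. By (9), (10) and Cauchy–Schwarz,
$$\mathbb E[(1+\Xi)\mathbf 1_{\mathcal B_s}]\le Ce^{-c\ell_s},\qquad \mathbb E\varepsilon_s\le C\ell_s^{-1/2}. \tag{14}$$

Since $\omega_0=w_s+s\,m_{\mu_0}(\omega_0)$, we have
$$m_{\tilde\mu_s}(w_s)=Y_0,\qquad m_{\tilde\mu_s}'(w_s)=\frac\gamma{1-s\gamma},\qquad\text{where }\gamma=m_{\mu_0}'(\omega_0). \tag{15}$$
Define
$$X_s=\frac1{Nv_s^2}+\Big|\frac{\rho_s}{v_s}-\frac{\rho_0}{y_s}\Big|+\big|m_{\mu_s}'(\omega_s)-m_{\tilde\mu_s}'(w_s)\big|.$$
On $\mathcal B_s$ we use $v_s,y_s\ge\eta$ and (1), which give
$$X_s\le C(1+\Xi)\frac{\rho_0}\eta=C(1+\Xi)\,\ell_s\frac{\rho_0}{y_s}.$$

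Off $\mathcal B_s$ we have $|\omega_s-w_s|\le\varepsilon_sy_s\le y_s/4$. By (1) and Harnack's inequality, $|m_{\mu_s}''|\le C\rho_0/y_s^2$ on the segment $[w_s,\omega_s]$. Hence
$$X_s\le C(\ell_s^{-1}+\varepsilon_s)\frac{\rho_0}{y_s}+|m_{\mu_s}'(w_s)-m_{\tilde\mu_s}'(w_s)|.$$
By (a) and Cauchy's formula, the last term has expectation at most $C/(Ny_s^2)=C\ell_s^{-1}\rho_0/y_s$.

Together with (14), these bounds give $\mathbb EX_s\le C\ell_s^{-1/2}\rho_0/y_s$. Since $\rho_0\,ds/y_s=-d\ell_s/\ell_s$,
$$\mathbb E\int_0^tX_s\,ds\le C\int_1^\infty\ell^{-3/2}d\ell\le C. \tag{16}$$
Now (11) yields
$$\mathbb E|\pi h_t(x)-M_t|\le C. \tag{17}$$
As $\mathbb EM_t=0$, this completes the proof of (b).

### Step 4: Gaussian approximation

Let $t\le8$ and put $r_0=t\rho_0^2\le C$. Lemma 4 gives $|\gamma|\le1/t$ and
$$t\operatorname{Re}(1-s\gamma)=(t-s)+s\operatorname{Re}D_0\ge(t-s)+csr_0.$$
So (15) implies $\int_0^t|m_{\tilde\mu_s}'(w_s)|\,ds\le C(1+|\log r_0|)$. We also have
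$$0\le\coth v-\frac1v\le1,\qquad \mathbb E\int_0^t\rho_s\,ds\le Ct\rho_0\le C,\qquad\int_0^t\frac{\rho_0}{y_s}\,ds=\log(1+Nr_0).$$
Inserting these and (16) into (8) gives
$$\mathbb E\big|\langle M\rangle_t-\tfrac12\log N\big|\le C(1+|\log r_0|).$$

By the Dambis–Dubins–Schwarz theorem, $M_t=\beta(\langle M\rangle_t)$ for a Brownian motion $\beta$, and $\langle M\rangle_t$ is a bounded stopping time in its filtration. Therefore
$$\mathbb E\big|M_t-\beta(\tfrac12\log N)\big|^2=\mathbb E\big|\langle M\rangle_t-\tfrac12\log N\big|.$$
With (17), this proves (c) with $r_0$ in place of $r$.

To compare $r_0$ and $r$, we use an analogue of Biane's regularity estimate [4]. By Lemma 4,
$$|m_{\tilde\mu_t}'|=|m_{\mu_0}'(\omega)/D|\le C/(t\rho)^2$$
at heights at most 2. Thus $|\rho(x+i\eta')^3-\rho(x)^3|\le C\eta'/t^2$ for $\eta'\le2$. Put $\eta_*=c_*t^2\rho(x)^3$, where $c_*$ is a small absolute constant.

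If $\eta\le\eta_*$, then $r_0\asymp r$, and we are done. Otherwise $1=n\ge N\eta_*\rho(x+i\eta_*)\ge cNr^2$. In that case $\log N\le C(1+|\log r|)$, and (c) follows from (b). ∎

## 5. Proof of Theorem 1

Now $U_0=I$. Write $\Theta=\Theta_t$, $h=h_t$, $S=[-\Theta,\Theta]$ and $O=\mathbb T\setminus S$. For Lipschitz $f$ on $\mathbb T$, integration by parts gives
$$N\int f\,d(\nu_t-\mu_t)=\int_{\mathbb T}f'h,\qquad\text{so}\qquad N\,W_1(\mu_t,\nu_t)\le\int_{\mathbb T}|h|. \tag{18}$$
For an arc $I$ and $b\in\mathbb R$, put
$$A_I(b)=\int_I|h(x)-b|\,dx,\qquad a(b)=\mathbb E|\sigma Z-b|.$$
The function $a$ is even, convex and 1-Lipschitz, with $|a'(b)|\le|b|/\sigma$. Also $|S|\,a(0)=\kappa_t\sqrt{\log N}$.

We use heat kernel concentration under nonnegative Ricci curvature (see [14] and [12, §2]). If $\Psi$ is 1-Lipschitz for the Riemannian metric $N\operatorname{Tr}(AB^*)$, then for any starting point,
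$$\mathbb P(|\Psi(U_t)-\mathbb E\Psi(U_t)|>u)\le2e^{-u^2/(2t)}. \tag{19}$$

Apply the Hoffman–Wielandt and Cauchy–Schwarz inequalities along a geodesic. They show that the eigenangles of two unitaries can be matched with total displacement at most the distance between the matrices. Also $\|F_{\delta_\theta}-F_{\delta_{\theta'}}\|_{L^1(\mathbb T)}\le2|\theta-\theta'|$. Hence $U_t\mapsto h\in L^1(\mathbb T)$ is 2-Lipschitz, and so are $A_I(b)$ and $\int_Ih$.

**Lemma 7.** For every arc $I\subset S$ and every $b\in\mathbb R$,
$$\big\|A_I(b)-|I|\,a(b)\big\|_{\psi_2}\le C\Theta.$$

*Proof.* Suppose $t\le8$, so that $\Theta\asymp\sqrt t$. Lemmas 4(i) and 5 give
$$c(1-|x|/\Theta)^2\le t\rho(x)^2\le C\qquad(|x|<\Theta).$$
Integrating Theorem 3(c) over $I$ gives $|\mathbb EA_I(b)-|I|a(b)|\le C\Theta$. Now apply (19).

Suppose $t>8$. Put $s=t-8$ and $g=N(F_{\mathcal T_8\mu_s}-F_{\nu_t})$, so that
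$$\pi g(x)=\lim_{\eta\downarrow0}N\operatorname{Im}(G_s-G_0).$$
While $\tau\ge8$, Lemma 4(iv) gives $v\ge2\tau/5$ and $\rho\le1$. By (7) and (8), the drift and the bracket of $N\operatorname{Im}G$ over $[0,s]$ are therefore bounded by an absolute constant. Fatou's lemma gives $\|g(x)\|_{\psi_2}\le C$, and hence $\|\int_{\mathbb T}|g|\,\|_{\psi_2}\le C$.

Condition on $U_s$ and apply Theorem 3(c) to the last 8 units of time. There $r\asymp1$ at every point, by Lemma 4(iv). This gives
$$\big|\mathbb E[A_I(b)\mid U_s]-|I|a(b)\big|\le C+\int_{\mathbb T}|g|.$$
Applying (19) conditionally finishes the proof. ∎

**Lemma 8.** $\big\|\int_O|h|\,\big\|_{\psi_2}\le C\Theta$.

*Proof.* We may assume $t<4$. Let $\chi(\theta)=1-\cos\theta$ and $\chi_0=\min(\chi,\chi(\Theta))$. Since $\mathbb E\operatorname{tr}U_t=e^{-t/2}$ for every $N$, we have $\int\chi\,d\bar\mu_t=\int\chi\,d\nu_t$. Theorem 3(b) then gives
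$$N\int(\chi-\chi_0)\,d\bar\mu_t=N\int\chi_0\,d(\nu_t-\bar\mu_t)=\int\chi_0'\,\mathbb Eh\le C\Theta^2.$$
It also gives $N\bar\mu_t(O)\le C$. Hence $N\int_O\chi\,d\bar\mu_t\le C\Theta^2$.

Take the eigenangles in $(-\pi,\pi]$. On $O$ we have $|\theta|\le C\chi(\theta)/\Theta$, so
$$\mathbb E\int_O|h-h(\pi)|=\mathbb E\sum_j(|\theta_j|-\Theta)_+\le C\Theta.$$
The law of $U_t$ is invariant under complex conjugation, so $\mathbb Eh$ is odd and $\mathbb E\int_Oh=0$. By (19), $\mathbb E|\int_Oh|\le C\Theta$. Finally,
$$\int_O|h|\le2\int_O|h-h(\pi)|+\Big|\int_Oh\Big|.$$
Thus $\mathbb E\int_O|h|\le C\Theta$, and (19) finishes the proof. ∎

### The upper tail and the mean

The upper tail in Theorem 1 follows from (18), Lemma 7 with $I=S$ and $b=0$, and Lemma 8. By Theorem 3(b) and Lemma 8, we also have
$$N\,W_1(\bar\mu_t,\nu_t)\le\int_{\mathbb T}|\mathbb Eh|\le C\Theta.$$

### The lower tail

Define the absolute constant $c_0\in(0,1)$ by $a(\sigma/20)-a(0)=c_0\sigma$. It suffices to prove
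$$\mathbb P\big(N\,W_1^{\rm ch}(\mu_t,\nu_t)<|S|a(0)-Cu\Theta\big)\le Ce^{-cu^2} \tag{20}$$
for $1\le u\le c_0\sigma$. For $u<1$ the bound is trivial. For $u>c_0\sigma$ the event is empty once $C$ is large.

Choose $R\in(0,\sigma/20]$ with $a(R)-a(0)=u$. Cut $S$ into $p=\lceil\sqrt{\sigma/u}\rceil$ arcs of length $\lambda=2\Theta/p$. Consider the event on which both of the following hold:

- $|A_S(b)-|S|a(b)|<u\Theta$ for $b=0,\pm R$;
- $|A_I(b)-\lambda a(b)|\le\lambda\sigma/400$ for each of the $p$ arcs $I$ and for $b=\pm\sigma/20,\pm\sigma/10$.

By Lemma 7, its complement has probability at most
$$Ce^{-cu^2}+C\sqrt\sigma\,e^{-c\sigma u}\le C'e^{-c'u^2}.$$

On this event, $0<A_S(\pm R)-A_S(0)<4u\Theta$. By convexity, $A_S$ has a minimizer $b_*\in[-R,R]$, and
$$A_S(b_*)\ge A_S(0)-4u\Theta\ge|S|a(0)-5u\Theta.$$
On $S$, the function $h$ is strictly decreasing between its jumps. Its level sets in $S$ are therefore finite, and each $A_I$ is differentiable.

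Define $f$ by $f'=\operatorname{sgn}(h-b_*)\mathbf 1_S$. Then $\int f'=-A_S'(b_*)=0$. So $f$ is a function on $\mathbb T$, and $\int f'h=A_S(b_*)$.

It remains to bound the chordal Lipschitz constant of $f$. For each of the $p$ arcs, convexity gives
$$A_I'(b_*)\le\frac{A_I(\sigma/10)-A_I(\sigma/20)}{\sigma/20}\le\frac\lambda5.$$
Similarly $A_I'(b_*)\ge-\lambda/5$. Thus $|\int_If'|\le\lambda/5$, and points at arc distance $d$ satisfy
$$|f(x)-f(x')|\le\min(d,\ d/5+2\lambda).$$
If $d\ge5\lambda$, this is at most $3d/5\le2\sin(d/2)$. If $d\le5\lambda$, it is at most $(1+C\lambda^2)\,2\sin(d/2)$. Since $\lambda^2\le Cu/\sigma$, (18) gives
$$N\,W_1^{\rm ch}(\mu_t,\nu_t)\ge\frac{|S|a(0)-5u\Theta}{1+Cu/\sigma}\ge|S|a(0)-Cu\Theta.$$
This proves (20) and Theorem 1. ∎

## 6. Proof of Theorem 2

By the last assertion of Theorem 1, it suffices to treat $\nu_t$. Let $L=\log N$, with $N$ large. Call an event *overwhelming* if its complement has probability $O(N^{-p})$ for every $p$, uniformly in the time parameter.

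### Step 1: discretization

Hoffman–Wielandt gives $W_1(\mu_t,\mu_s)\le C(\operatorname{tr}|U_t-U_s|^2)^{1/2}$. For $\delta\le1$ and $p\ge2$, the Hilbert-space Burkholder–Davis–Gundy inequality then gives
$$\mathbb E\sup_{s\le t\le s+\delta}W_1(\mu_t,\mu_s)^p\le C_p\delta^{p/2}.$$
Letting $N\to\infty$ shows that $W_1(\nu_t,\nu_s)\le C|t-s|^{1/2}$.

So, on an overwhelming event, $N\,W_1(\mu_t,\nu_t)$ oscillates by $O(1/N)$ on every cell of the grid $N^{-6}\mathbb Z$ that meets $[0,N^\alpha]$. Also, $\Theta_t$ is nondecreasing and $\frac12$-Hölder. It therefore suffices to treat grid times.

The upper bound in (b) follows from Theorem 1 with $u=C_\alpha\sqrt L$, a union bound and Borel–Cantelli. For $t\le L^{-2}$, Theorem 1 with $u=L$ gives $|N\,W_1(\mu_t,\nu_t)-\kappa_t\sqrt L|\le C$ on an overwhelming event. So we now fix $t\ge L^{-2}$.

### Step 2: conditioning shortly before time $t$

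Let $\Delta_s=\Phi_{\mu_s}-\Phi_{\nu_s}$. Then $\frac N\pi\operatorname{Im}\Delta_s$ is the Poisson extension of $h_s$. Put
$$\Lambda_s=\frac N\pi\sup_{\operatorname{Im}w\ge L^{-7}}|\operatorname{Im}\Delta_s(w)|.$$
Take $\tau=L^{-4}$ and $s=t-\tau$, and set
$$S'=\{|x|\le\Theta_t-L^{-2}\},\qquad g=N(F_{\mathcal T_\tau\mu_s}-F_{\nu_t}).$$
The event $\|h_s\|_\infty\le L^2$ is overwhelming by Theorem 3(b), and it depends only on $U_s$.

**Claim.** On this event, each $x\in S'$ is a bulk point for $(\mu_s,\tau)$ with $cL^{-8}\le\tau\rho^2\le C$, and $|g(x)|\le\Lambda_s+1$.

To prove this, note that by Lemmas 4(iv) and 5, $x$ is a bulk point for $(\nu_s,\tau)$ with $\rho\ge cL^{-2}$. Let $\omega^0$ be the corresponding solution of (4), so that $\operatorname{Im}\omega^0\ge cL^{-6}$. The function
$$\Psi(w)=\Phi_{\nu_s}(w)-\frac{(w-x)^2}{2\tau}$$
satisfies $\Psi'(\omega^0)=0$. By Lemma 4(iii), $|\Psi''(\omega^0)|=|D|/\tau\ge cL^{-4}$.

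On the disc $|w-\omega^0|\le N^{-2/3}$, (1) gives $|\Psi''|+|\Psi'''|\le L^C$. The gradient estimate for bounded harmonic functions gives $|\Delta_s'|\le L^C/N$ there. Compare $\Psi'+\Delta_s'$ with $\Psi''(\omega^0)(w-\omega^0)$. Rouché's theorem shows that $\Psi'+\Delta_s'$ has a zero $\omega$ in the disc.

This zero solves (4) for $(\mu_s,\tau)$, and $\operatorname{Im}\omega\ge cL^{-6}$. With Lemma 4(i), this gives the bounds on $\tau\rho^2=(\operatorname{Im}\omega)^2/\tau$. By (5),
$$\pi g(x)=N\operatorname{Im}\big[\Delta_s(\omega)+\Psi(\omega)-\Psi(\omega^0)\big]=N\operatorname{Im}\Delta_s(\omega)+O(L^CN^{-1/3}).$$
This proves the claim.

Cut $S'$ into $\lceil L\rceil$ equal arcs $I$, and condition on $U_s$. By Theorem 3(c),
$$\mathbb E[A_I(b)\mid U_s]=\int_Ia(b-g(x))\,dx+O\big(|I|\sqrt{\log L}\big).$$
By (19), $A_I(b)$ differs from this conditional mean by more than $1/L$ with probability at most $2e^{-L^2/8}$. Hence, on an overwhelming event, for all these arcs and all integers $|b|\le N$,
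$$A_I(b)=\int_Ia(b-g(x))\,dx+O\big(L^{-1}\sqrt{\log L}\big). \tag{21}$$

### Step 3: the lower bound

The function $A_I$ is $|I|$-Lipschitz, and it attains its minimum in $[-N,N]$ because $|h_t|\le N$. Since $a\ge a(0)$, (21) gives
$$\sum_I\min_bA_I(b)\ge\kappa_t\sqrt L-C\sqrt{\log L}.$$
On each $I$, put $f'=\operatorname{sgn}(h_t-b_I)$, where $b_I$ minimizes $A_I$. Then $\int_If'=0$, so we may take $f$ to vanish at the endpoints of all the arcs and off $S'$. Thus $|f|\le\pi/L$, and $f$ has chordal Lipschitz constant at most $1+C/L^2$. By (18), on an overwhelming event,
$$N\,W_1(\mu_t,\nu_t)\ge\kappa_t\sqrt L-C\sqrt{\log L}.$$
A union bound over the grid and Borel–Cantelli complete the proof of (b). This also proves the lower bound in (a).

### Step 4: the upper bound in (a)

By (21) and the claim,
$$\int_{S'}|h_t|\le\kappa_t\sqrt L+C\big(\Lambda_s+\sqrt{\log L}\big).$$
We may also assume $\|h_t\|_\infty\le L^2$. Then the points within $L^{-2}$ of $\pm\Theta_t$ contribute at most 4 to $\int|h_t|$.

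If $x$ is at distance at least $L^{-2}$ from $S$, then $h_t$ is nondecreasing on $[x-L^{-2},x+L^{-2}]$. Evaluating its Poisson extension at $x\pm\frac12L^{-2}+iL^{-7}$ gives $|h_t(x)|\le\Lambda_t+CL^{-3}$. So by (18), on an overwhelming event,
$$N\,W_1(\mu_t,\nu_t)\le\kappa_t\sqrt L+C\big(\Lambda_s+\Lambda_t+\sqrt{\log L}\big).$$

It remains to show that $\sup_{s\le T}\Lambda_s\le C\log L$ with probability tending to one. By the maximum principle, it is enough to bound
$$V(s,x)=N\operatorname{Im}\Delta_s(x+iL^{-7}),\qquad(s,x)\in[0,T]\times\mathbb T.$$

By (5), $\partial_s\Phi_{\nu_s}=\frac12(m_{\nu_s}^2+\frac14)$. So by (6), $V$ has drift $\frac N2\operatorname{Im}(m_{\mu_s}^2-m_{\nu_s}^2)$, and its bracket has derivative at most $CL^{14}$. Also $|\partial_xV|\le N|m_{\mu_s}-m_{\nu_s}|$. Theorem 3(a) and (1) therefore give
$$\big(\mathbb E|V(s,x)-V(s',x')|^{10}\big)^{1/10}\le C_TL^{14}\big(|s-s'|+|x-x'|\big)^{1/2}.$$
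By Kolmogorov's continuity theorem, the $\frac14$-Hölder seminorm of $V$ has expectation at most $C_TL^{14}$. Hence, with probability tending to one, $\sup|V|$ exceeds its maximum over a grid of mesh $L^{-60}$ by at most 1.

This grid has $O_T(L^{120})$ points. At each of them, (1) gives $n\ge cNL^{-14}$. Apply (13) with $u=C_1\log L$, where $C_1$ is a large absolute constant, and take a union bound. The total failure probability tends to zero, which proves (a). ∎
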